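\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\BP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\title{Nodal curves on Okamoto--Painlev\'e pairs of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

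\begin{document}

\begin{abstract}
Saito and Terajima found the configurations of nodal curves on $S-Y$ for the complex Okamoto--Painlev\'e pairs $(S,Y)$ of the eight types attached to the Painlev\'e differential equations. We solve this problem for all 22 types, fibered or not, in every characteristic, with the curve $Y$ and its normal bundle prescribed. We then classify the pairs up to deformations which preserve their nodal curves. For a given type and index, the classes of the curves are a complete invariant, except that fibered multiplicative pairs carry one more invariant, a root of unity. The complex non-fibered pairs form exactly 505 families. As an application we obtain the configurations of Riccati solutions of the discrete Painlev\'e equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective rational surface and $Y$ an effective anti-canonical divisor which has degree zero on each of its components. Such \emph{Okamoto--Painlev\'e pairs} $(S,Y)$ fall into 22 types (\cite{Sak}, \cite{STT}). The eight types $\tilde D_4,\dots,\tilde D_8,\tilde E_6,\tilde E_7,\tilde E_8$ carry the Painlev\'e differential equations. The other fourteen appear in Sakai's theory of discrete Painlev\'e equations. In both theories the Riccati solutions live on the \emph{nodal curves}, by which we mean the $(-2)$-curves contained in $S-Y$.

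The main theorem of Saito and Terajima \cite[Theorem 3.1]{ST} lists the configurations of nodal curves under three assumptions: the type is one of the eight above, the pair is non-fibered, and the ground field is $\C$. Our first purpose is to remove all three (Theorem \ref{thm:main}). The nodal curves span a root sublattice $N$ of $E_8$. We determine which $N$ occur for any given curve $Y$ and any given normal bundle. In characteristic zero the only conditions are that $N$ be orthogonal to the components of $Y$ and that a finite group attached to $N$ have at most $d$ generators. Here $d=b_1(Y)$ for fibered pairs and $d=b_1(Y)+1$ for non-fibered ones. In particular \emph{every} root sublattice of $E_8$ occurs on a non-fibered pair with smooth $Y$. This includes $7A_1$, $8A_1$ and $D_4+4A_1$, which occur on no complex rational elliptic surface.

A list of configurations does not tell how many families of pairs realize each of them. Our second purpose is to settle this question, again for all types and characteristics (Theorem \ref{thm:def}). Each configuration in \cite{ST} turns out to belong to a single family, but this fails for the more general types.

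Several ingredients come from earlier work. The description of nodal curves by a period map is due to Looijenga \cite{Lo} and Sakai \cite{Sak}. Over $\C$, Torelli theorems and the surjectivity of the period map are found in these papers and in \cite{GHK}. The pairs of index one are the rational genus one fibrations with a section. Their reducible fibers are known by Oguiso--Shioda \cite{OS} and, in small characteristics, by work of Lang, Ito and others (see \cite{St}). Fibrations with a multiple fiber are torsors under these \cite[Ch.~5]{CD}. Guardo--Harbourne \cite{GH} realize configurations on cubic surfaces by embedding a torsion group in an elliptic curve. Laface--Testa \cite{LT} do so for fibered pairs with smooth $Y$ and $N$ of rank eight; the homomorphism $\bar\chi$ and the extension (\ref{eq:H}) used below appear in their paper. Moduli of anti-canonical surfaces are studied through their blow-downs by Rains \cite{Ra}. For non-fibered pairs of arbitrary type, Lazi\'c--Stenger--Xie \cite[Lemma 2.7]{LSX} bound the number of $(-2)$-curves by nine, and Dzhamay--Filipuk--Stokes \cite{DFS} show by examples that nodal curves are needed to identify a discrete Painlev\'e equation. To our knowledge, the lists for the remaining non-fibered types, the classification with prescribed boundary in all characteristics, and the classification up to deformation are new.

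The paper is arranged as follows.

In \S\ref{sec:period} we recall the period map and prove that it is surjective for every fixed scheme $Y$, reduced or not, in every characteristic. The proof moves one center of blowing up at a time.

In \S\ref{sec:class} we classify the configurations. Existence is deduced from \S\ref{sec:period}, without using the classification of elliptic surfaces.

In \S\ref{sec:def} we classify the pairs up to deformation and count the non-fibered families over $\C$.

In \S\ref{sec:ric} we give the application to Riccati solutions, and \S\ref{sec:ex} contains examples.

\section{\bf $(-2)$-curves and the period map}\label{sec:period}

\subsection{Okamoto--Painlev\'e pairs}

We work over an algebraically closed field $k$ of characteristic $p\ge0$.

\begin{Definition}
A \emph{pair} $(S,Y)$ consists of a smooth projective rational surface $S$ and an effective divisor $Y=\sum\mu_iY_i\in|-K_S|$ with $Y\cdot Y_i=0$ for every component $Y_i$.
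\end{Definition}

Nothing is lost by assuming $S$ rational. If $Y\ne0$ and $S$ is irrational, then $K_S^2=0$ forces $S$ to be a minimal elliptic ruled surface, which has no $(-2)$-curve.

Since $Y$ is nef, an irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve. It follows that $S$ is a ninefold blowing up of $\BP^2$. A $(-2)$-curve is either a component of $Y$ or a nodal curve. A $(-1)$-curve meets $Y$ transversally in one smooth point. The sequence $0\to\cO_S(K_S)\to\cO_S\to\cO_Y\to0$ gives $h^0(\cO_Y)=h^1(\cO_Y)=1$. Hence $Y$ is an indecomposable curve of canonical type and has one of Kodaira's symbols \cite{Mu}.

Let $G=\Pic^0(Y)$ be the group of line bundles of degree zero on all components, written additively. It is an elliptic curve for $I_0$, it is $k^\times$ for $I_n$ with $n\ge1$, and it is $k$ otherwise \cite[\S9.2]{BLR}. Accordingly $Y$ is called \emph{elliptic}, \emph{multiplicative} or \emph{additive}.

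\begin{Lemma}\label{lem:abel}
Let $x\in Y_1$ be a smooth point of $Y$, and let $Y_1^\circ$ be the set of smooth points of $Y$ on $Y_1$. Then $h^0(\cO_Y(x))=1$, $h^1(\cO_Y(x))=0$, and $x'\mapsto\cO_Y(x'-x)$ is a bijection $Y_1^\circ\to G$. A nontrivial element of $G$ has no cohomology.
\end{Lemma}

\begin{proof}
The dualizing sheaf is trivial, so $h^1(\cO_Y(x))=h^0(\cO_Y(-x))=0$ and $h^0(\cO_Y(x))=1$. The same holds for $x'$. Hence the map is injective, and $\cO_Y(x'-x)$ has no cohomology for $x'\ne x$. The curves $Y_1^\circ$ and $G$ are both elliptic, both $\mathbf A^1-\{0\}$, or both $\mathbf A^1$. In each case a nonconstant morphism between them is surjective.
\end{proof}

Let $\delta\in\Pic(S)$ be the class of $Y$. The lattice $\delta^\perp$ is negative semi-definite with radical $\Z\delta$. Up to sign, $\Lambda=\delta^\perp/\Z\delta$ is the lattice $E_8$. Elements of self-intersection $-2$ in $\delta^\perp$ or $\Lambda$ are called \emph{roots}, and a \emph{root sublattice} is a sublattice spanned by roots. The $Y_i$ span a root sublattice $T\subset\Lambda$, which is zero or irreducible. The \emph{type} of the pair is the symbol of $Y$ together with the conjugacy class of $T$. The symbol determines this class except for $I_8$, which gives two types. We put
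\[
Q=\{\alpha\in\Pic(S)\mid \alpha\cdot Y_i=0\text{ for all }i\},\qquad L=Q/\Z\delta=T^\perp\subset\Lambda .
\]

A class $e$ is \emph{exceptional} if $e^2=-1$ and $e\cdot\delta=1$. In the basis $h,e_1,\dots,e_9$ given by a blowing down to $\BP^2$, the exceptional classes
\begin{equation}\label{eq:span}
e_1,\ \dots,\ e_9,\ h-e_1-e_2
\end{equation}
span $\Pic(S)$. The next lemma is standard.

\begin{Lemma}\label{lem:exc}
An exceptional class which is nonnegative on all $(-2)$-curves is the class of a $(-1)$-curve. Every exceptional class is carried to such a class by reflections in $(-2)$-curves.
\end{Lemma}

\begin{proof}
An exceptional class $e$ is effective by Riemann--Roch. If $e\cdot C<0$ for a $(-2)$-curve $C$, the reflection in $C$ lowers the degree of $e$ with respect to an ample divisor. This can be repeated only finitely often. Now let $e$ be nonnegative on all $(-2)$-curves. As $e^2<0$, there is a $(-1)$-curve $E$ with $e\cdot E<0$. Then $e-E\in\delta^\perp$ has nonnegative square, so $e=E+c\delta$. The equation $e^2=-1$ gives $c=0$.
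\end{proof}

\subsection{Nodal curves and periods}

The \emph{period} of the pair is the restriction homomorphism $\chi:Q\to G$. The element $q=\chi(\delta)$ is the normal bundle of $Y$, and its order $m\le\infty$ is the \emph{index} of the pair. The period induces
\[
\bar\chi:L\longrightarrow\bar G=G/\Z q .
\]
Let $M\subset Q$ be spanned by the nodal curves and, if $m<\infty$, by $m\delta$. Let $N=N(S,Y)$ be the image of $M$ in $L$. Clearly $\chi(M)=0$. We include a proof of the following known statement (cf.\ \cite{Lo}, \cite{Sak}, \cite{LT}), because we need it in all characteristics.

\begin{Proposition}\label{prop:nodal}
\begin{enumerate}
\item If $\alpha\in Q$ is a root with $\chi(\alpha)=0$, then $\alpha$ or $-\alpha$ is effective.
\item The roots of $N$ are exactly the roots in $\ker\bar\chi$.
\item If $m=\infty$, no multiple of $Y$ is a fiber of a fibration, and the dual graph of the nodal curves is the Dynkin diagram of $N$.
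\item If $m<\infty$, then $mY$ is a fiber of a genus one fibration. The dual graph of the nodal curves is the disjoint union of the affine diagrams of the components of $N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Suppose $h^0(\alpha)=0$. The sequence $0\to\cO_S(\alpha+K_S)\to\cO_S(\alpha)\to\cO_Y\to0$ gives $h^1(-\alpha)=h^1(\alpha+K_S)\ge1$ and $h^2(-\alpha)=0$. The Euler characteristic of $-\alpha$ is zero, so $h^0(-\alpha)\ge1$.

(2) A root in $\ker\bar\chi$ lifts to a root in $\ker\chi$. Up to sign, the lift is represented by an effective divisor $Z$. Since $Z\cdot Y=0$, we have $Z=Z_1+Z_2$ with $Z_1$ supported on $Y$ and $Z_2$ disjoint from $Y$. Then $Z_1\in Q$, so $Z_1\in\Z\delta$. A component of $Z_2$ is either a nodal curve or has its class in $\Z\delta$. Hence the root lies in $N$. The converse is clear.

(3) A fiber has trivial normal bundle, which gives the first claim. Since $\chi(M)=0$, we have $M\cap\Z\delta=0$, so $M\simeq N$ is negative definite. The nodal curves have positive degree and pairwise nonnegative intersections. They are therefore independent and form a root basis.

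(4) Use $0\to\cO_S((j-1)Y)\to\cO_S(jY)\to\cO_Y(jY)\to0$ for $j=1,\dots,m$, together with Lemma \ref{lem:abel}. We find that $h^0(mY)=2$ and that $|mY|$ has no base point. The fibers of the resulting morphism are connected because $h^0(mY)=2$. The nodal curves are the components of the reducible fibers other than $mY$. Each such fiber spans an affine root lattice, whose image in $L$ is its quotient by the radical.
\end{proof}

Thus $N$ and $m$ determine the configuration. As in \cite{STT}, the pair is called \emph{fibered} if $m<\infty$ and \emph{non-fibered} otherwise. As in \cite{ST}, ``configuration'' means dual graph. So for fibers other than $mY$ we do not distinguish $I_2$ from $III$, or $I_3$ from $IV$.

Let $W(Y)$ and $W(M)$ be the groups generated by the reflections in the $(-2)$-curves of $Y$ and in the nodal curves, respectively. They commute. The first acts trivially on $Q$. The second fixes the $Y_i$ and acts trivially on $Q/M$.

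\subsection{Surjectivity of the period map}

A \emph{marking} of a pair $(S',Y')$ by $(S,Y)$ is an isomorphism of schemes $Y\simeq Y'$ together with an isometry $\Pic(S)\simeq\Pic(S')$ which matches corresponding components. A marked pair has a period in $\Hom(Q,G)$.

\begin{Proposition}\label{prop:surj}
Every homomorphism $Q\to G$ is the period of a pair marked by $(S,Y)$.
\end{Proposition}

\begin{proof}
The lattice $\Pic(S)$ is unimodular and $Q$ is primitive. Hence the forms $\alpha\mapsto\alpha\cdot e$, with $e$ in (\ref{eq:span}), span $\Hom(Q,\Z)$. It suffices to prove the following: if $\psi$ is the period of a marked pair $(S',Y')$, $e$ is exceptional and $u\in G$, then $\alpha\mapsto\psi(\alpha)+(\alpha\cdot e)u$ is a period too.

By Lemma \ref{lem:exc} on $S'$, there are $w_1\in W(Y')$ and $w_2\in W(M')$ such that $w_1w_2e$ is a $(-1)$-curve $E$. Composing the marking with $w_2$ does not change the period, and $w_1$ is trivial on $Q$. So we may assume that $\alpha\cdot e=\alpha\cdot E$ for all $\alpha\in Q$.

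Let $\sigma:S'\to\bar S$ contract $E$. It maps $Y'$ isomorphically onto its image, and it maps $E$ to a smooth point $x$ of that curve. We have
\[
\psi(\alpha)=(\sigma_*\alpha)|_Y-(\alpha\cdot E)\,x .
\]
By Lemma \ref{lem:abel} there is a smooth point $x'$ on the same component with $\cO_Y(x-x')=u$. Blow up $\bar S$ at $x'$. The result is a marked pair, and its period is given by the same formula with $x'$ in place of $x$.
\end{proof}

\section{\bf Classification of nodal curves on $S-Y$}\label{sec:class}

\subsection{Notation and statement}

For a root sublattice $N\subset\Lambda$ put
\[
\bar N=\Lambda\cap\Q N,\qquad \Gamma(N)=\bar N/N .
\]
We use the following lattice-theoretic results (\cite[Table 11]{Dy}, \cite{OS}). Up to the Weyl group, $E_8$ has 77 root sublattices, counting $0$ and $E_8$. The corresponding numbers for $E_7$, $E_6$ and $D_5$ are 47, 21 and 16. Of the 77, there are 41 primitive ones, given by the subdiagrams of the diagram $E_8$. The other 36 are listed in Table \ref{tab:imp}. The five Dynkin types marked $*$ also have a primitive embedding. In all other cases the Dynkin type determines the conjugacy class in $E_8$.

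\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}\hline
$\Gamma(N)$ & $N$\\ \hline
$\Z/2$ & $(4A_1)^*,\ (A_3+2A_1)^*,\ (2A_3)^*,\ (A_5+A_1)^*,\ A_7^*,\ 5A_1,$\\
 & $A_2+4A_1,\ A_3+3A_1,\ A_3+A_2+2A_1,\ A_5+2A_1,$\\
 & $D_4+2A_1,\ D_4+A_3,\ D_5+2A_1,\ D_6+A_1,\ D_8,\ E_7+A_1$\\ \hline
$\Z/3$ & $3A_2,\ 3A_2+A_1,\ A_5+A_2,\ A_8,\ E_6+A_2$\\ \hline
$\Z/4$ & $2A_3+A_1,\ A_7+A_1,\ D_5+A_3$\\ \hline
$\Z/5$ & $2A_4$\\ \hline
$\Z/6$ & $A_5+A_2+A_1$\\ \hline
$(\Z/2)^2$ & $6A_1,\ A_3+4A_1,\ D_4+3A_1,\ 2D_4,\ D_6+2A_1$\\ \hline
$\Z/4\oplus\Z/2$ & $2A_3+2A_1$\\ \hline
$(\Z/3)^2$ & $4A_2$\\ \hline
$(\Z/2)^3$ & $7A_1,\ D_4+4A_1$\\ \hline
$(\Z/2)^4$ & $8A_1$\\ \hline
\end{tabular}
\medskip
\caption{The imprimitive root sublattices of $E_8$}\label{tab:imp}
\end{table}

\begin{Lemma}\label{lem:glue}
Every nonzero class in $\Gamma(N)$ contains a root, with exactly one exception: $N=8A_1$ and the class $\nu$ of half the sum of the simple roots.
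\end{Lemma}

\begin{proof}
Use the positive definite sign. A shortest vector in a class of $N^\vee/N$ is a sum of minuscule weights, at most one from each component. A minuscule weight has norm at most $(n+1)/4$ for $A_n$, norm $1$ or $n/4$ for $D_n$, norm $4/3$ for $E_6$, and norm $3/2$ for $E_7$. This is at most half the rank, with equality only for $A_1$. So the shortest vectors have norm at most $4$, with equality exactly for $\nu$. For a nonzero class in $\Gamma(N)$ this norm is a positive even integer.
\end{proof}

Put $\Gamma^\circ(N)=\Gamma(N)$ for $N\ne8A_1$, and $\Gamma^\circ(8A_1)=\Gamma(8A_1)/\langle\nu\rangle\simeq(\Z/2)^3$. For a prime $\ell$, we write $r_\ell$ for the $\F_\ell$-dimension of the $\ell$-torsion of an abelian group. Our first main result is the following.

\begin{Theorem}\label{thm:main}
Let $(S,Y)$ be any pair over $k$, and let $q\in G$ be any element. Put $\epsilon=1$ if $q$ has infinite order and $\epsilon=0$ otherwise. A root sublattice $N\subset\Lambda$ equals $N(S',Y')$ for some pair marked by $(S,Y)$ with normal bundle $q$ if and only if $N\subset L$ and the following condition holds.
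\begin{enumerate}
\item[(a)] If $p=0$ or $Y$ is not additive: $r_\ell(\Gamma^\circ(N))\le r_\ell(G)+\epsilon$ for all primes $\ell$.
\item[(b)] If $p>0$ and $Y$ is additive: every root in $N+pL$ lies in $N$.
\end{enumerate}
\end{Theorem}

For $\ell\ne p$, the number $r_\ell(G)$ is $2$, $1$ or $0$ according as $Y$ is elliptic, multiplicative or additive. In case (a), $r_p(G)$ is $1$ for an ordinary elliptic curve and $0$ otherwise. So (a) can be read off from Table \ref{tab:imp}. Condition (b) is made explicit in \S\ref{ss:p}.

Table \ref{tab:main} gives the result for complex non-fibered pairs. Its fourth column counts the lattices $N$ which occur, including $0$, up to isometries of $\Lambda$ preserving $T$. Its last column is established in \S\ref{ss:count}. The first four columns of the last eight rows are the theorem of Saito and Terajima.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.15}
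\begin{tabular}{|c|c|l|c|c|}\hline
$Y$ & roots of $L$ & root sublattices of $L$ which do not occur & lattices & families\\ \hline
$I_0$ & $E_8$ & none & 77 & 120\\ \hline
$I_1$ & $E_8$ & $7A_1,\ 8A_1,\ D_4+4A_1$ & 74 & 108\\
$I_2$ & $E_7$ & $7A_1$ & 46 & 59\\
$I_3$ & $E_6$ & none & 21 & 25\\
$I_4$ & $D_5$ & none & 16 & 18\\
$I_5$ & $A_4$ & none & 7 & 7\\
$I_6$ & $A_2+A_1$ & none & 6 & 6\\
$I_7$ & $A_1$ & none & 2 & 2\\
$I_8$, $T=A_7^*$ & $A_1$ & none & 2 & 2\\
$I_8$, $T=A_7$ & $\emptyset$ & none & 1 & 1\\
$I_9$ & $\emptyset$ & none & 1 & 1\\ \hline
$II$ & $E_8$ & the ten with non-cyclic $\Gamma(N)$ & 67 & 67\\
$III$ & $E_7$ & $6A_1,\ 7A_1,\ D_4+3A_1$ & 44 & 44\\
$IV$ & $E_6$ & none & 21 & 21\\ \hline
$\tilde D_4$ & $D_4$ & none & 8 & 8\\
$\tilde D_5$ & $A_3$ & none & 5 & 5\\
$\tilde D_6$ & $2A_1$ & none & 3 & 3\\
$\tilde D_7$ & $\emptyset$ & none & 1 & 1\\
$\tilde D_8$ & $\emptyset$ & none & 1 & 1\\
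$\tilde E_6$ & $A_2$ & none & 3 & 3\\
$\tilde E_7$ & $A_1$ & none & 2 & 2\\
$\tilde E_8$ & $\emptyset$ & none & 1 & 1\\ \hline
\end{tabular}
\medskip
\caption{Nodal curves on the non-fibered pairs over $\C$}\label{tab:main}
\end{table}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Since $Q\simeq L\oplus\Z\delta$, every homomorphism $\bar\chi:L\to\bar G$ lifts to a homomorphism $\chi:Q\to G$ with $\chi(\delta)=q$. By Propositions \ref{prop:nodal} and \ref{prop:surj}, $N$ occurs if and only if its roots are exactly the roots in the kernel of some $\bar\chi$. This forces $N\subset L$, and hence $\bar N\subset L$.

In case (b), $\bar G$ is an $\F_p$-vector space of infinite dimension. The possible kernels are therefore all the subgroups of $L$ containing $pL$, and the assertion follows.

In case (a), $G$ and $\bar G$ are divisible. The exact sequence
\[
0\to(\Z q)[\ell]\to G[\ell]\to\bar G[\ell]\to\Z q/\ell\Z q\to0
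\]
gives $r_\ell(\bar G)=r_\ell(G)+\epsilon$. So (a) says that $\Gamma^\circ(N)$ embeds in $\bar G$.

Suppose that $N$ occurs. By Lemma \ref{lem:glue}, the kernel of the map $\Gamma(N)\to\bar G$ induced by $\bar\chi$ is zero, or possibly $\langle\nu\rangle$ when $N=8A_1$. In both cases (a) holds.

Conversely, assume (a). Extend $\bar N\to\Gamma^\circ(N)\hookrightarrow\bar G$ to a homomorphism $\phi:L\to\bar G$ which vanishes on a complement of $\bar N$. Choose a linear form $f:L/\bar N\to\Z$ which is nonzero on all roots outside $\bar N$. The group $\bar G$ has elements of infinite order or elements of arbitrarily large prime order. Hence there is $u\in\bar G$ such that $f(\alpha)u$ lies outside the finite group $\phi(L)$ for each root $\alpha\notin\bar N$. Put $\bar\chi=\phi+fu$. Its kernel contains no root outside $\bar N$. Its intersection with $\bar N$ is $N$ or $N+\Z\nu$, and both have the same roots as $N$. \qed

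\begin{Remark}
All 22 types exist over every $k$. Blowing up smooth points of reduced plane cubics gives $I_0,\dots,I_3$, $II$, $III$ and $IV$. Let $T\subset E_8$ be irreducible of rank at least $3$. Then $\Gamma(T)$ is cyclic, so $N=T$ occurs for an ordinary elliptic curve with $q=0$. The reducible fiber of the resulting surface is an anti-canonical divisor of the required type.
\end{Remark}

\subsection{The case of additive type in positive characteristic}\label{ss:p}

Call a root sublattice $N\subset\Lambda$ \emph{$p$-closed} if every root in $N+p\Lambda$ lies in $N$.

\begin{Proposition}\label{prop:p}
For $N\subset L$, condition {\rm(b)} means that $N$ is $p$-closed. The only exception is $p=2$ with $Y$ of type $III$, where it means that $N$ or $N+T$ is $2$-closed. The $p$-closed lattices are as follows.
\begin{enumerate}
\item For $p\ge7$, the primitive ones.
\item For $p=5$, those with $5\Gamma(N)=0$, except $A_4+A_3$ and $A_4+A_2+A_1$.
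\item For $p=3$, those with $3\Gamma(N)=0$, except
\begin{gather*}
2A_2+A_1,\ \ 2A_2+2A_1,\ \ 3A_2+A_1,\ \ A_3+A_2+A_1,\ \ A_4+A_2,\ \ A_4+A_2+A_1,\\
A_4+A_3,\ \ A_5+A_1,\ \ A_6+A_1,\ \ A_7,\ \ D_5+A_2,\ \ E_6+A_1 .
\end{gather*}
\item For $p=2$, the zero lattice and
\begin{gather*}
A_1,\ 2A_1,\ (4A_1)^*,\ 8A_1;\qquad A_2,\ A_3,\ D_4;\qquad A_2+A_1,\ (A_3+2A_1)^*,\ D_4+4A_1;\\
2A_2,\ (2A_3)^*,\ 2D_4;\qquad A_4,\ D_5;\qquad (A_5+A_1)^*,\ D_6+2A_1;\\
A_7^*,\ D_8;\qquad E_6;\qquad E_7+A_1;\qquad E_8 .
\end{gather*}
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $L\cap(N+p\Lambda)=N+pL$. A root $\beta\in N+p\Lambda$ satisfies $\beta\cdot\tau\equiv0\pmod p$ for every root $\tau$ of $T$. Hence $\beta\in L$, unless $p=2$ and $T=\Z\beta$. This gives the first assertion.

Let $p$ be odd. If $p\Gamma(N)\ne0$, then $N$ is not $p$-closed by Lemma \ref{lem:glue}. Suppose $p\Gamma(N)=0$, so that $\bar N\cap(N+p\Lambda)=N$. Then $N$ fails to be $p$-closed exactly when there is a root $\beta\notin\bar N$ such that $N'=N\oplus\Z\beta$ and $N$ have the same image in $\Lambda/p\Lambda$. Equivalently, $N$ arises from a root basis of some $N'$ by deleting a vertex which takes part in a linear relation modulo $p\Lambda$. These relations form the group $\Gamma(N')[p]$.

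We now consult Table \ref{tab:imp}. For $p\ge7$ there is no relation. For $p=5$ we have $N'=2A_4$, and all vertices take part. For $p=3$, $N'$ is one of the seven lattices with $3$ dividing $|\Gamma(N')|$. In a component $A_2$, $A_5$ or $A_8$, the vertices which take part are those whose position is prime to $3$. In $E_6$ they are the four vertices of the two long arms. Deleting these vertices gives (1)--(3).

Let $p=2$. Reduction identifies the pairs of opposite roots with the 120 nonsingular vectors of the quadratic space $\Lambda/2\Lambda=O_8^+$, and maps the Weyl group onto the orthogonal group. So the $2$-closed lattices correspond to the subspaces spanned by nonsingular vectors. By Witt's theorem these are classified by their isometry types. A nonzero one has the form $V\perp Z$, where $Z$ is its singular radical, of dimension $z$, and $V$ embeds in $Z^\perp/Z=O^+_{8-2z}$. The possibilities are
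\[
\begin{array}{c|cccccccccc}
V&O_1&O_2^-&O_3&O_4^+&O_4^-&O_5&O_6^+&O_6^-&O_7&O_8^+\\ \hline
\text{largest }z&3&2&2&2&1&1&1&0&0&0\\
\text{nonsingular vectors of }V&1&3&4&6&10&16&28&36&64&120
\end{array}
\]
and $V\perp Z$ has $2^z$ times as many nonsingular vectors as $V$. The ten groups in (4), each read with $z=0,1,\dots$, reduce to these spaces and have exactly these numbers of positive roots.
\end{proof}

\section{\bf Classification of pairs up to deformation}\label{sec:def}

\subsection{Definitions and statement}

In this section $(S,Y)$ and $(S',Y')$ are pairs with the same Kodaira symbol and the same index $m$.

\begin{Definition}
A \emph{homological equivalence} is an isometry $\Pic(S)\to\Pic(S')$ which maps the components of $Y$ onto those of $Y'$ and the nodal curves onto the nodal curves.

The two pairs are \emph{deformation equivalent} if there is a smooth projective family $\cS\to B$ over an irreducible variety, with relative effective divisors $\cY_i$ and $\cC_j$, satisfying the following conditions.
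\begin{enumerate}
\item Each closed fiber is a pair with the given symbol, whose boundary has the components $\cY_{i,z}$. If $m<\infty$, it has index $m$.
\item The $\cC_{j,z}$ are nodal curves of this pair.
\item $(S,Y)$ and $(S',Y')$ occur as fibers, and in these two fibers the $\cC_{j,z}$ are all the nodal curves.
\end{enumerate}
\end{Definition}

Other fibers may have further nodal curves and, if $m=\infty$, may be fibered. In general this cannot be avoided in an algebraic family.

If $Y$ is multiplicative, an orientation of the cycle $Y$ identifies $G$ with $k^\times$. Reversing the orientation inverts this identification. Thus $q\in k^\times$ is defined up to inversion. Our second main result is the following.

\begin{Theorem}\label{thm:def}
Two pairs with the same symbol and index are deformation equivalent if and only if they are homologically equivalent and, in case they are multiplicative and fibered, $q'=q^{\pm1}$.
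\end{Theorem}

Root bases of a finite root system are conjugate under the Weyl group, and so are the alcoves of an affine one. Hence an isometry which takes $\delta,T,M$ to $\delta',T',M'$ becomes a homological equivalence after composition with an element of $W(Y)W(M)$. This does not change the induced map on $Q/M$. We call this \emph{correcting} the isometry.

\subsection{The torsion part of the period}

In this subsection $Y$ is not additive, except in Lemma \ref{lem:aut}, which holds for all types. Let $\bar M\subset Q$ be the preimage of $\bar N$, and put $H=\bar M/M$ and $\Gamma=\Gamma(N)$. There is an exact sequence
\begin{equation}\label{eq:H}
0\to\langle\delta\rangle\to H\to\Gamma\to0,
\end{equation}
in which $\delta$ has order $m$. The torsion subgroup $F$ of $H$ is also that of $Q/M$. The restriction $\chi|_F$ is a discrete datum which could separate families. We show that symmetries remove it.

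\begin{Lemma}\label{lem:aut}
Let $N\subset L$ be a root sublattice such that $\Gamma$ is cyclic or $2\Gamma\ne0$. Then every automorphism of $\Gamma$ is induced by an element of the Weyl group $W(L)$ which preserves $N$.
\end{Lemma}

\begin{proof}
We may assume $|\Gamma|\ge3$. Then $N$ has rank at least $6$, so $L$ is $E_6$, $E_7$ or $E_8$. We regard $\Gamma$ as a subgroup of $N^\vee/N$.

If $L=E_6$, then $N=3A_2$ and $\Gamma=\langle(1,1,1)\rangle$. An isometry of $N$ inducing $(x,y,z)\mapsto(-y,-x,-z)$ extends to $L$ and acts by $-1$ on $\Gamma$. It is trivial on $L^\vee/L$, so it lies in $W(L)$. Otherwise $-1\in W(L)$, which settles the cyclic groups of order $3$, $4$ and $6$.

Three lattices of rank $8$ remain. For them, any isometry of $N$ preserving $\Gamma$ extends to an element of $W(E_8)$. For $2A_4$ we have $\Gamma=\langle(1,2)\rangle$, on which $(x,y)\mapsto(y,-x)$ acts by $2$. For $4A_2$, $\Gamma$ is the tetracode, whose monomial automorphisms induce all of $GL_2(\F_3)$. For $2A_3+2A_1$, $\Gamma$ is generated by $(1,1,1,0)$ and $(1,3,0,1)$. The maps $(x,y,z,w)\mapsto(y,x,z,w)$ and $(x,y,z,w)\mapsto(x,-y,w,z)$ generate $\Aut\Gamma$, which is dihedral of order $8$.
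\end{proof}

\begin{Lemma}\label{lem:sym}
Suppose that $\Gamma$ is cyclic or $2\Gamma\ne0$. Then every automorphism $u$ of $H$ fixing $\delta$ is induced by a homological self-equivalence. If $Y$ is $I_n$ with $n\ge3$, this equivalence can be chosen either to preserve or to reverse the orientation.
\end{Lemma}

\begin{proof}
A $(-1)$-curve $E$ gives an orthogonal decomposition $\Pic(S)=\Lambda\oplus\langle E,\delta\rangle$. Choose a sign $\pm$. By Lemma \ref{lem:aut} there is $w\in W(L)$ such that $\pm w$ and $u$ induce the same map on $\Gamma$. Let $\gamma$ act as $\pm w$ on $\Lambda$ and fix $E$ and $\delta$.

Let $\pi:\bar M\to H$ be the projection. The map $u\pi\gamma^{-1}-\pi$ kills $\delta$ and takes values in $\langle\delta\rangle$. Since $\bar N$ is primitive in the unimodular lattice $\Lambda$, this map is $x\mapsto-(x\cdot v)\delta$ for some $v\in\Lambda$. Consider the translation
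\begin{equation}\label{eq:t}
t_v(x)=x+(x\cdot\delta)v-\bigl(x\cdot v+\tfrac12v^2(x\cdot\delta)\bigr)\delta,
\end{equation}
which is an isometry of $\Pic(S)$. We have $\pi t_v\gamma=u\pi$. So $t_v\gamma$ preserves $M$ and induces $u$, and it remains to correct it.

The corrected isometry acts on $T^\vee/T$ by the chosen sign. For $I_n$ this group is $\Z/n$. Rotations of the cycle act on it by $1$, and reflections act by $-1$.
\end{proof}

We shall use the following fact. Let $a\mid b$, with $a$ invertible in $k$. Take two elliptic curves over $k$, each with an embedding of $\Z/a\oplus\Z/b$ in its group of points. If the two embeddings induce the same Weil pairing on the $a$-torsion, then they lie in one family of such data over an irreducible variety. This follows by extending the embeddings to level structures, from the geometric irreducibility of the modular curves with fixed determinant and of the Igusa curves over them \cite[10.9.2, 12.6.2]{KM}.

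\begin{Lemma}\label{lem:tors}
Suppose that the two pairs satisfy the condition of Theorem \ref{thm:def}. Then their lattices can be identified by a homological equivalence $g$ with the following property.
\begin{enumerate}
\item If $Y$ is multiplicative, then $\chi|_F=\chi'|_F$ for suitable orientations of $Y$ and $Y'$. If $Y$ has at least three components, $g$ respects these orientations.
\item If $Y$ is elliptic, then $(G,\chi|_F)$ and $(G',\chi'|_F)$ lie in one irreducible family of elliptic curves with a homomorphism from $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with any $g$. Suppose first that $N=8A_1$. By Theorem \ref{thm:main}, $Y$ is elliptic and $m=\infty$, so $F$ embeds in $\Gamma$. The kernel of $\chi$ on $H$ maps isomorphically onto $\langle\nu\rangle$. It is thus generated by the unique element of $F$ over $\nu$, and the same holds for $\chi'$. Since $2F=0$, the condition on the Weil pairing is empty, and (2) holds.

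Let now $N\ne8A_1$. Then $\chi$ and $\chi'$ are injective on $H$ by Lemma \ref{lem:glue}.

(1) Let $m<\infty$, and choose orientations with $q=q'$. The group $H=F$ is cyclic, and $\chi'=\chi u$ for an automorphism $u$ fixing $\delta$. Apply Lemma \ref{lem:sym}, with the sign which makes the new $g$ respect the orientations.

Let $m=\infty$, and choose orientations compatible with $g$. The group $F$ is cyclic, and $\chi'(x)=\chi(cx)$ on $F$ for a unit $c$. We may assume $|F|\ge3$, so that $2\Gamma\ne0$. Write $H=F\oplus\Z$ and $\delta=(\beta,d)$ with $d>0$. Then $d|F|=|\Gamma|\le9$. We claim that $(1-c)\beta=d\eta$ for some $\eta\in F$. This is clear if $F/dF$ has order at most $2$. Otherwise $d=|F|=3$, so $\Gamma=(\Z/3)^2$ by Table \ref{tab:imp}, which forces $\beta=0$. Now apply Lemma \ref{lem:sym} to $u(x,y)=(cx+y\eta,y)$.

(2) Write $F=\Z/a\oplus\Z/b$ with $a\mid b$. We may assume $a\ge3$. We shall see that $2\Gamma\ne0$. By Lemma \ref{lem:sym}, it then suffices to find, for each $c\in(\Z/a)^\times$, an automorphism of $H$ which fixes $\delta$ and has determinant $c$ on $F[a]$.

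If $m=\infty$, then $F\subset\Gamma$. Hence $F=\Gamma=(\Z/3)^2$ and $H=F\oplus\Z\delta$, and the claim is clear.

If $m<\infty$, then $H=F$. If $e$ is the exponent of $\Gamma$, then $eH\subset\langle\delta\rangle$ is cyclic, so $a\mid e$. We may treat each $\ell$-primary part separately, and may assume that still $a\ge3$. By Table \ref{tab:imp}, $e$ is now $3$, $4$ or $5$. Hence $e=a$.

Let $x,y$ be generators of $H$ of orders $a,b$. Write $\delta=sx+ty$ and $ay=j\delta$. If $b>a$, the congruences $js\equiv0\pmod a$ and $jt\equiv a\pmod b$ give $v_\ell(t)\le v_\ell(s)$. If $b=a$, we may assume this inequality by symmetry. After adding a multiple of $x$ to $y$, we therefore have $\delta\in\langle y\rangle$. Take $x\mapsto cx$, $y\mapsto y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:def}}

In a smooth family of rational surfaces the Picard lattices form a local system. Hence deformation equivalent pairs are homologically equivalent. In the fibered multiplicative case $q+q^{-1}$ takes finitely many values on $B$, so it is constant.

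For the converse, identify the lattices by a homological equivalence $g$. If $Y$ is not additive, choose $g$ as in Lemma \ref{lem:tors}. We first join the two pairs without regard to their nodal curves, and then alter the periods of the family.

\medskip\noindent
{\it Step 1. There is a family $(\cS,\cY)\to B$ of pairs with the given symbol, over an irreducible variety, with fibers $(S,Y)$ at $z_0$ and $(S',Y')$ at $z_1$. All classes extend to line bundles on $\cS$, compatibly with $g$.}

Choose a blowing down $S=S_9\to\dots\to S_0=\BP^2$, and let $Y^{(j)}\subset S_j$ be the image of $Y$. The center $x_j$ lies on $Y^{(j-1)}$, and $Y^{(j)}$ is the total transform minus the exceptional curve. Blowing up a smooth point of the scheme $Y^{(j-1)}$ does not change this scheme. We order the centers so that such points come last.

By Lemma \ref{lem:exc}, $g$ matches all negative curves. So it gives a corresponding blowing down of $S'$. The degrees of the components and their multiplicities at the centers are intersection numbers, and hence agree for the two pairs. The two plane cubics are smooth if $Y$ is elliptic. They are cycles if $Y$ is multiplicative, and they are neither if $Y$ is additive.

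In the elliptic case, take the family of elliptic curves given by Lemma \ref{lem:tors}. Let $B$ parametrize a member of it, a line bundle of degree $3$ on that member, and nine of its points. Embed the curve in a plane and blow up the points successively.

In the multiplicative case, the cubic is a nodal cubic, a conic with a secant, or a triangle. Each is projectively unique, and projective transformations realize all the symmetries of the cycle which preserve degrees. So we can identify the two cubics, respecting labels and orientations. The centers which are nodes then agree, because they are determined by the cyclic order of the components. Let the other centers vary freely in the smooth loci of their components. We obtain a family with $\cY\simeq Y\times B$, compatibly with the orientations.

In the additive case, the cubic is a cuspidal cubic, a conic with a tangent, three concurrent lines, a double line with another line, or a triple line. The cubics of one kind, with labelled components, form an irreducible variety $B_0$. Inductively, let $B_j$ be the reduced variety of all $(z,x)$, where $z\in B_{j-1}$ and $x$ is a point of the surface over $z$ at which the components have the same multiplicities as at $x_j$. Pull back the family to $B_j$ and blow up the tautological section.

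The reduced boundary curves which arise have no cycles. Their singularities are cusps, tacnodes, ordinary triple points and nodes. The effect of a blowing up on this picture depends only on the multiplicities, so the picture is the same in all fibers. If $x_j$ is a singular point of the reduced curve, there is exactly one $x$ over each $z$, and $B_j\to B_{j-1}$ is proper and bijective. Otherwise $B_j$ is open in a flat family of integral curves over $B_{j-1}$. In both cases $B_j$ is irreducible. Take $B=B_9$.

\medskip\noindent
{\it Step 2. After pulling back to another irreducible base, there is a homomorphism $\psi:Q\to\Pic(\cY)$ whose fibers $\psi_z:Q\to G_z$ all vanish on $M$, with $\psi_{z_0}=\chi$ and $\psi_{z_1}=\chi'$.}

Choose a basis $\alpha_i$ of $Q$ such that $M$ is spanned by multiples $n_i\alpha_i$ with $n_i\ge0$. If $n_i>0$ and $Y$ is not additive, then $\alpha_i$ defines an element of $F$, and Lemma \ref{lem:tors} provides $\psi(\alpha_i)$. If $Y$ is additive and $n_i$ is invertible in $k$, put $\psi(\alpha_i)=0$. In the remaining cases $n_i$ kills every $G_z$. Let $Y_1$ be a component of multiplicity one. Pull back to the irreducible variety $\cY_1^\circ\times_B\cY_1^\circ$, and let $\psi(\alpha_i)$ be the difference of the two tautological sections. By Lemma \ref{lem:abel} we can lift $z_0$ and $z_1$ so that it takes the required values.

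\medskip\noindent
{\it Step 3. After shrinking $B$ around $z_0$ and $z_1$, we can change $\cS$ so that its periods become the $\psi_z$, without changing $\cY$ or the fibers at $z_0$ and $z_1$.}

Call a class \emph{good} if it is the sum of a chain $E,C_1,\dots,C_s$ on $S$, where $s\ge0$, $E$ is a $(-1)$-curve, and the $C_i$ are nodal curves. Each class in (\ref{eq:span}) is the total transform of a $(-1)$-curve on some $S_j$. As $S$ has no curve of self-intersection less than $-2$, it is the sum of a chain consisting of a $(-1)$-curve $E$ followed by $(-2)$-curves. These $(-2)$-curves are either all nodal or all contained in $Y$. In the second case the class defines the same form on $Q$ as $E$ does. Hence there are good classes $f_1,\dots,f_{10}$ which span $\Hom(Q,\Z)$.

Let $\tilde\chi:Q\to\Pic(\cY)$ be the restriction map of the family. The $f_i$ define a split injection $Q\to\Z^{10}$. Therefore
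\[
\psi(\alpha)-\tilde\chi(\alpha)=\sum_i(\alpha\cdot f_i)\,\cL_i ,
\]
where each $\cL_i$ is a value of $\psi-\tilde\chi$. In particular $\cL_i$ is trivial over $z_0$ and $z_1$.

We add these terms to the period one at a time. The chain representing $f_i$ exists with the same classes on $S$ and on $S'$. A $(-1)$-curve extends to the neighboring fibers and can be contracted in the family. Doing this $s+1$ times, and shrinking $B$, we present $\cS$ as a successive blowing up of sections $y_0,\dots,y_s$ of the smooth locus of $\cY$. The total exceptional class over $y_0$ is $f_i$.

By Lemma \ref{lem:abel} and base change, there is a section $y_0'$ such that $\cO(y_0-y_0')\simeq\cL_i$ on every fiber. It agrees with $y_0$ at $z_0$ and $z_1$. Blow up the sections $y_0',y_1,\dots,y_s$ of $\cY$ instead. The two given fibers are unchanged. As in the proof of Proposition \ref{prop:surj}, the period changes by $(\alpha\cdot f_i)\cL_i$.

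\medskip\noindent
{\it Step 4. The nodal curves extend over the family of Step 3.}

Let $c\in M$ be the class of a nodal curve of $S$. By Proposition \ref{prop:nodal}(1), $c$ or $-c$ is effective on each fiber. Its degree with respect to a relatively ample bundle is positive, so it is $c$. We have $h^0(c)=1$ at $z_0$ and $z_1$, and hence on an open set containing them. There $c$ defines a relative effective divisor. After shrinking $B$, this divisor is smooth, has connected fibers and is disjoint from $\cY$.

Finally, if $m<\infty$, then $m\delta\in M$, so the index of every fiber divides $m$. It equals $m$ on an open set containing $z_0$ and $z_1$. \qed

\subsection{The non-fibered families over $\C$}\label{ss:count}

For a non-fibered pair, let $P\subset L$ be the image of the primitive closure $Q\cap\Q M$ of $M$. Then $N\subset P\subset\bar N$, and $P/N$ is the torsion subgroup of $Q/M$.

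\begin{Corollary}\label{cor:count}
Let $k=\C$, and fix a type. The deformation class of a non-fibered pair is determined by the Dynkin type of $N$ and the class of $P$ under the isometries of $\Lambda$ preserving $T$. The inclusions $N\subset P$ which occur are those between root sublattices of $L$ of equal rank such that $\Gamma(P)$ is cyclic and
\begin{enumerate}
\item $N=P$, if $Y$ is additive;
\item $P/N$ is cyclic, if $Y$ is multiplicative;
\item $P/N$ has at most two generators or $(N,P)=(8A_1,D_8)$, if $Y$ is elliptic.
\end{enumerate}
The numbers of deformation classes are given in the last column of Table \ref{tab:main}. Their sum is $505$.
\end{Corollary}

\begin{proof}
Write $Q=L\oplus\Z\delta$. Then $M$ is the graph over $N$ of a linear form $f:\bar N\to\Q$ with $f(N)\subset\Z$, and $P=f^{-1}(\Z)$. So $f$ embeds $\Gamma(P)$ in $\Q/\Z$, and $\Gamma(P)$ is cyclic. By Lemma \ref{lem:glue}, $P$ is a root lattice; note that $|P/N|\ge8$ if $N=8A_1$.

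The translations (\ref{eq:t}) change $f$ by arbitrary integral forms. By Lemma \ref{lem:aut}, the embeddings of $\Gamma(P)$ in $\Q/\Z$ are conjugate under $W(L)$. Hence $P$ determines the primitive closure of $M$ up to isometries preserving $\delta$ and $T$. The reflections in the roots of this closure realize $W(P)$.

Since $P\ne2D_4$, at most one component of $P$ is not of type $A$. A lattice of type $A$ has no proper root sublattice of finite index. In a lattice of type $D$ or $E$, such sublattices are conjugate as soon as they are isomorphic \cite{Dy}. So the Dynkin type of $N$ determines $N\subset P$ up to $W(P)$. After correcting the isometries, Theorem \ref{thm:def} gives the first assertion.

Conversely, any inclusion $N\subset P$ of finite index with $\Gamma(P)$ cyclic comes from some $f$, and then $\bar M/M\simeq P/N\oplus\Z$. Let $N\ne8A_1$. By the argument of \S\ref{ss:proof}, this $M$ occurs exactly when $\bar M/M$ embeds in $G$, that is, when $P/N$ does. For $N=8A_1$ the condition is that $\nu\in P/N$ and that $(P/N)/\langle\nu\rangle$ embeds in $G$. Then $Y$ is elliptic and $P$ has index two in $E_8$. Of the two possibilities $D_8$ and $E_7+A_1$, exactly the first contains $\nu$. This proves (1)--(3).

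It remains to count. For $L=E_8$, $E_7$, $E_6$, $D_5$ there are $67$, $44$, $21$, $16$ classes of $P$. The following table gives, for each lattice of type $D$ or $E$, the number of its proper sublattices allowed by (2), the number of further ones allowed by (3), and the number of classes of $P$ having it as a component.
\[
\begin{array}{l|cccccccc}
&D_4&D_5&D_6&D_7&D_8&E_6&E_7&E_8\\ \hline
\text{allowed by (2)}&1&1&2&2&3&2&4&8\\
\text{further ones allowed by (3)}&0&0&1&1&3&0&1&4\\ \hline
P\subset E_8&5&5&2&1&1&3&2&1\\
P\subset E_7&3&2&2&0&0&1&1&0\\
P\subset E_6&1&1&0&0&0&1&0&0\\
P\subset D_5&1&1&0&0&0&0&0&0
\end{array}
\]
Here the root sublattices of finite index in $D_n$ are the sums $D_{n_1}+\dots+D_{n_s}$ with $\sum n_i=n$ and $n_i\ge2$, and the quotient is $(\Z/2)^{s-1}$. Those in $E_n$ are found in Table \ref{tab:imp}. We obtain $67+41=108$ classes for $I_1$ and $108+12=120$ for $I_0$. For $I_2$, $I_3$, $I_4$ we obtain $44+15$, $21+4$, $16+2$. For all other types $N=P$.
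\end{proof}

\section{\bf Riccati solutions of discrete Painlev\'e equations}\label{sec:ric}

Let $k=\C$ and $m=\infty$. In Sakai's theory \cite{Sak}, a translation $\alpha\mapsto\alpha+\lambda(\alpha)\delta$ of $Q$, with $0\ne\lambda\in\Hom(L,\Z)$, defines a discrete Painlev\'e equation. Fix a period $\chi$, which plays the role of the parameters. The independent variable $z\in G$ labels the pair with period $\chi_z=\chi+\lambda(\cdot)z$, and the equation is an isomorphism between the pairs at $z$ and at $z+q$.

On a nodal curve which is present for general $z$, the equation restricts to a fractional linear map, that is, to a discrete Riccati equation. We therefore call the lattice $N$ of the pair with very general $z$ the \emph{Riccati configuration} of the equation.

\begin{Corollary}\label{cor:ric}
Fix $Y$, $q$ and $\lambda$. As the parameters vary, the Riccati configurations are exactly the root sublattices of $\ker\lambda$ which are not excluded by Table \ref{tab:main}. In particular, the equation has Riccati solutions of this kind for some value of the parameters if and only if $\ker\lambda$ contains a root.
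\end{Corollary}

\begin{proof}
A root $\alpha$ with $\lambda(\alpha)\ne0$ is killed by $\bar\chi_z$ for only countably many $z$. So for very general $z$, the roots of $N$ are those in $\ker\bar\chi\cap\ker\lambda$. This lattice lies in $\ker\lambda$ and satisfies Theorem \ref{thm:main}. Conversely, if $N\subset\ker\lambda$ is realized by $\chi$, then it is realized by $\chi_z$ for very general $z$.
\end{proof}

For instance, let $L=E_8$ and let $\lambda$ be given by a root, so that $\ker\lambda=E_7$. Up to $W(E_7)$, and counting the empty one, the elliptic Painlev\'e equation has all 47 configurations. Its multiplicative and additive degenerations have 46 and 44. Only the elliptic equation can have seven disjoint families of Riccati solutions.

\section{\bf Examples}\label{sec:ex}

\begin{Example}[$8A_1$]
Let $k=\C$, and let $Y\subset\BP^1\times\BP^1$ be a smooth curve of bidegree $(2,2)$. Blow up twice along $Y$ at each of the four ramification points of the first projection. Each of the four tangent fibers yields two disjoint $(-2)$-curves which miss $Y$. Surfaces of this shape are studied in \cite{DMP}. If $f_1,f_2$ are the two rulings, the ramification divisor is equivalent to $2f_1|_Y$. Hence $q=2(f_2-f_1)|_Y$, which has infinite order for very general $Y$. By Corollary \ref{cor:count}, every complex non-fibered pair with eight disjoint nodal curves is deformation equivalent to this one.
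\end{Example}

\begin{Example}[$4A_1$]
The complex non-fibered pairs of type $I_0$ with configuration $4A_1$ form three families, and so do those of type $I_1$. They have $P=4A_1$, $(4A_1)^*$ and $D_4$. The last two have conjugate lattices $N$. They differ in that the sum of the four curves is divisible by two in $\Pic(S)$ only when $P=D_4$.
\end{Example}

\begin{Example}[$\tilde D_4$]
Here $L=D_4$, and its only imprimitive root sublattice is $(4A_1)^*$. In characteristic zero this lattice occurs exactly when $\epsilon=1$. This explains the one difference between the fibered and non-fibered tables of \cite{ST}. In characteristic $p>0$, Proposition \ref{prop:p} shows that all root sublattices of $D_4$ occur but one. The missing one is $4A_1$ for odd $p$ and $3A_1$ for $p=2$. For the other seven types of \cite{ST}, the list of lattices is the same in every characteristic.
\end{Example}

\begin{thebibliography}{DMP}

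\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CD]{CD} F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.

\bibitem[DMP]{DMP} I.~Dolgachev, M.~Mendes Lopes and R.~Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. 132 (2002), 349--363.

\bibitem[Dy]{Dy} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.

\bibitem[DFS]{DFS} A.~Dzhamay, G.~Filipuk and A.~Stokes, \emph{On the discrete Painlev\'e equivalence problem, non-conjugate translations and nodal curves}, arXiv:2604.13782.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compositio Math. 151 (2015), 265--291.

\bibitem[GH]{GH} E.~Guardo and B.~Harbourne, \emph{Configuration types and cubic surfaces}, J. Algebra 320 (2008), 3519--3533.

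\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton, 1985.

\bibitem[LT]{LT} A.~Laface and D.~Testa, \emph{On minimal rational elliptic surfaces}, arXiv:1502.00275.

\bibitem[LSX]{LSX} V.~Lazi\'c, I.~Stenger and Z.~Xie, \emph{Generalised Cone Conjecture, II: Generic Sakai surfaces}, arXiv:2608.27001.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Enriques' classification of surfaces in char $p$: I}, in: Global Analysis, Univ. Tokyo Press, 1969, 325--339.

\bibitem[OS]{OS} K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli 40 (1991), 83--99.

\bibitem[Ra]{Ra} E.~M.~Rains, \emph{Generalized Hitchin systems on rational surfaces}, arXiv:1307.4033.

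\bibitem[STT]{STT} M.-H.~Saito, T.~Takebe and H.~Terajima, \emph{Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations}, J. Algebraic Geom. 11 (2002), 311--362.

\bibitem[ST]{ST} M.-H.~Saito and H.~Terajima, \emph{Nodal curves and Riccati solutions of Painlev\'e equations}, J. Math. Kyoto Univ. 44 (2004), 529--568; arXiv:math/0201225.

\bibitem[Sak]{Sak} H.~Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. 220 (2001), 165--229.

\bibitem[Sta]{St} C.~Stadlmayr, \emph{Which rational double points occur on del Pezzo surfaces?}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021); arXiv:2009.14183.

\end{thebibliography}

\end{document}
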